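\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\Rp}{\mathbb{R}_+}
\newcommand{\intRp}{\int_{\mathbb{R}_+}}
\newcommand{\ut}{\tilde u}
\newcommand{\vt}{\tilde v}
\newcommand{\rt}{\tilde\rho}
\newcommand{\vp}{\varphi}
\newcommand{\cG}{\mathcal G}

\title[Viscous shock stability for the outflow problem]{A short proof of viscous shock stability for the outflow problem of barotropic Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Kang, Oh and Wang on the barotropic Navier-Stokes equations on the half-line. It states that a weak viscous shock placed far from an outflow boundary, with a subsonic or transonic far-field state, is asymptotically stable up to a shift. The admissible size of the $H^1$ perturbation does not depend on the shock strength.

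We keep the Eulerian coordinate, but take the specific volume as an unknown, and we average the relative entropies of the physical and the effective velocity. One pointwise identity then gives both the $L^2$ estimate and the estimate of the density gradient. After its coefficients are frozen, only an explicit quadratic form in two variables remains to be estimated.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A viscous barotropic gas on $\Rp=(0,\infty)$, with density $\rho$ and velocity $u$, is governed by
\begin{equation}\label{NS}
\begin{aligned}
&\rho_t+(\rho u)_x=0,\\
&(\rho u)_t+(\rho u^2+p(\rho))_x=u_{xx},\qquad p(\rho)=\rho^\gamma,\quad \gamma>1.
\end{aligned}
\end{equation}
In the outflow problem one prescribes
\begin{equation}\label{BC}
(\rho,u)(0,\cdot)=(\rho_0,u_0),\qquad (\rho,u)(t,+\infty)=(\rho_+,u_+),\qquad u(t,0)=u_-<0,
\end{equation}
and no boundary value for the density. By a \emph{solution on $[0,T]$} we mean one with $\inf\rho>0$ and
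\[
\rho-\rho_+\in C([0,T];H^1(\Rp)),\qquad u-u_+\in C([0,T];H^1(\Rp))\cap L^2(0,T;H^2(\Rp)).
\]
This continuity in time forces $u_0(0)=u_-$, so initial data are always understood to satisfy this compatibility condition.

Let $\lambda_2(\rho,u)=u+\sqrt{p'(\rho)}$. We assume that the far-field state is subsonic or transonic:
\begin{equation}\label{far}
\rho_+>0,\qquad u_+<0,\qquad \lambda_2(\rho_+,u_+)\ge0.
\end{equation}
For $u_->u_+$, exactly one pair $(\rho_-,\sigma)$ satisfies the Rankine-Hugoniot and Lax conditions
\begin{equation}\label{RH}
\begin{gathered}
m:=\rho_+(\sigma-u_+)=\rho_-(\sigma-u_-),\qquad p(\rho_-)-p(\rho_+)=m(u_--u_+),\\
\lambda_2(\rho_+,u_+)<\sigma<\lambda_2(\rho_-,u_-).
\end{gathered}
\end{equation}
In particular $\sigma>0$. The viscous 2-shock is the traveling wave $(\rt,\ut)(x-\sigma t)$ of \eqref{NS} with
\begin{equation}\label{VS}
(\rt,\ut)(\pm\infty)=(\rho_\pm,u_\pm),\qquad \rt(0)=\tfrac12(\rho_-+\rho_+).
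\end{equation}

The possible large-time patterns on the half-line were classified by Matsumura \cite{Mat}. For outflow, the stability of boundary layers and of rarefactions was shown in \cite{KNZ,KZ}. Shocks were treated with anti-derivatives for the impermeable wall \cite{MM} and for inflow \cite{HMS}. The outflow case was settled by Kang-Oh-Wang \cite{KOW}. They used the method of $a$-contraction with shifts of Kang-Vasseur \cite{KV17,KV21} and Kang-Vasseur-Wang \cite{KVW}; see also \cite{HKL,HKKL}. Their result has been extended to heat-conducting fluids \cite{HLO}, to capillary fluids \cite{HKO} and to three dimensions \cite{KKL}. On the whole line, Kwon-Meng-Vasseur \cite{KMV} give a streamlined account of the method for systems with positive definite viscosity, and Mei-Yuan \cite{MY} treat shocks of any strength for density-dependent viscosity. Neither of these two settings includes \eqref{NS}-\eqref{BC}.

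\subsection{Main result}
The purpose of this paper is to give a simpler proof of the main theorem of \cite{KOW}.

\begin{theorem}\label{thm:main}
Let $\gamma>1$ and let $(\rho_+,u_+)$ satisfy \eqref{far}. There are $\delta_0,\e_0>0$ with the following property. Suppose that $u_+<u_-<0$ and $\delta:=u_--u_+<\delta_0$, and let $(\rt,\ut)$ be the viscous shock \eqref{RH}-\eqref{VS}. Then there is $\beta_0(\delta)>0$ such that, whenever $\beta\ge\beta_0(\delta)$ and
\begin{equation}\label{data}
\|(\rho_0,u_0)-(\rho_-,u_-)\|_{L^2(0,\beta)}+\|(\rho_0,u_0)-(\rho_+,u_+)\|_{L^2(\beta,\infty)}+\|(\rho_0,u_0)_x\|_{L^2(\Rp)}<\e_0,
\end{equation}
the problem \eqref{NS}-\eqref{BC} has a unique global solution. For some Lipschitz function $X(t)$, it satisfies
\begin{align*}
&(\rho,u)(t,x)-(\rt,\ut)(x-\sigma t-X(t)-\beta)\in C([0,\infty);H^1(\Rp)),\\
&u_{xx}(t,x)-\ut''(x-\sigma t-X(t)-\beta)\in L^2(0,\infty;L^2(\Rp)),
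\end{align*}
and
\begin{equation}\label{asym}
\lim_{t\to\infty}\,\sup_{x\in\Rp}\big|(\rho,u)(t,x)-(\rt,\ut)(x-\sigma t-X(t)-\beta)\big|=0,\qquad \lim_{t\to\infty}\dot X(t)=0.
\end{equation}
\end{theorem}

\begin{remark}
Like \cite{KOW}, we use a weight, a shift and a Poincar\'e inequality. The simplification comes from the choice of unknowns and of entropy.

\begin{enumerate}
\item The physical entropy dissipates only the velocity gradient. For this reason \cite{KOW} needs a separate estimate for the differentiated mass equation, with a cross term, cubic gradient terms and boundary traces of density derivatives. Our entropy \eqref{eta} controls the density gradient and dissipates both gradients. That estimate disappears, and none of those terms arises.
\item In the unknowns $(1/\rho,u)$ the profile is a straight segment, and the perturbation solves the short exact system \eqref{pert}. The entropy production has four terms. With a weight of variation $O(\delta)$, rather than $\sqrt\delta$, all four are handled by freezing coefficients. This replaces the maximization in the density, the splitting of the shift functional and the interpolation estimates for cubic terms.
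\item The convergence \eqref{asym} follows directly from the a priori estimate. No bound on the time derivative of the gradient norms is needed.
\end{enumerate}
\end{remark}

\begin{remark}
Several ingredients are borrowed. The weight-and-shift strategy and the Poincar\'e inequality are from \cite{KV17,KV21,KVW}. A weight of variation $O(\delta)$ with frozen coefficients is used in \cite{KMV}. The effective velocity goes back to Kanel' \cite{Kanel}, Shelukhin \cite{Sh} and Bresch-Desjardins \cite{BD}, and is applied to shocks in \cite{KV21,KVW}. Averaging the energies of the two velocities is the idea behind the $\kappa$-entropy of Bresch-Desjardins-Zatorska \cite{BDZ}. At the boundary we use the sign of $u_-$ and the exponential tail of the profile, as in \cite{KOW}. Our contribution is to combine these so that the steps listed above drop out. No result of these papers is assumed.
\end{remark}

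\begin{remark}
In \cite{KOW}, the shock is kept away from the boundary by making $\sup|\dot X|\le\sigma/2$. For a transonic far field one has $\sigma=O(\delta)$, so that step ties the size of the perturbation to $\delta$. We use the $L^2$ norm of $\dot X$ instead; see \eqref{drift}. This gives an $\e_0$ independent of $\delta$ in the transonic case too.
\end{remark}

\section{Preliminaries}

The constants $c,C>0$, and those implied by $O(\cdot)$, depend only on $\gamma,\rho_+,u_+$. We write $\|\cdot\|$ for the norm of $L^2(\Rp)$, and recall that
\begin{equation}\label{sob}
\|f\|_{L^\infty}^2\le2\|f\|\,\|f_x\|\le\|f\|_{H^1}^2 .
\end{equation}
Set
\[
v=\frac1\rho,\qquad P(v)=v^{-\gamma},\qquad Q(v)=\frac{v^{1-\gamma}}{\gamma-1},\qquad k=-\frac{P''(v_+)}{2P'(v_+)}=\frac{\gamma+1}{2}\rho_+ ,
\]
so that $Q'=-P$. With $D=\partial_t+u\partial_x$, the system \eqref{NS} reads
\begin{equation}\label{NSv}
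Dv=vu_x,\qquad Du=v\,(u_x-P(v))_x .
\end{equation}
Differentiating the first equation gives $Dv_x=vu_{xx}$. Hence the effective velocity $u-v_x$ satisfies
\begin{equation}\label{eff}
D(u-v_x)=-vP(v)_x .
\end{equation}

\subsection{Viscous shock waves}

\begin{lem}\label{lem:VS}
For small $\delta$ the profile \eqref{VS} exists and is unique, and $m^2=-P'(v_+)+O(\delta)$. With $\vt=1/\rt$ and $\omega:=-\ut'=m\vt'$, we have
\begin{gather}
\ut=\sigma-m\vt,\qquad (\ut'-P(\vt))'=-m\ut',\label{prof}\\
\omega=(k+O(\delta))(u_--\ut)(\ut-u_+),\qquad 0<\omega\le C\delta^2,\qquad |\omega'|\le C\delta\omega,\label{logistic}\\
|\ut(\xi)-u_\pm|\le\delta e^{-c\delta|\xi|}\qquad\text{for }\pm\xi\ge0.\label{tail}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{RH}, $m>\rho_+\sqrt{p'(\rho_+)}$ and $v_+-v_-=\delta/m=O(\delta)$. Thus
\[
m^2=\frac{P(v_-)-P(v_+)}{v_+-v_-}=-P'(v_+)+O(\delta).
\]
Integrated once, the traveling wave equations become $\ut=\sigma-m\vt$ and
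\[
\ut'=g(\ut),\qquad g(s):=P\Big(\frac{\sigma-s}{m}\Big)-P(v_+)-m(s-u_+).
\]
This gives \eqref{prof}. We have $g(u_\pm)=0$ by \eqref{RH}, and $g''=P''/m^2=2k+O(\delta)$ on $[u_+,u_-]$. On this interval, the remainder formula for linear interpolation and Rolle's theorem give
\[
g(s)=(k+O(\delta))(s-u_-)(s-u_+),\qquad |g'(s)|\le C\delta .
\]
Existence, uniqueness and \eqref{logistic} follow. The normalization \eqref{VS} means that $\ut(0)-u_+=\delta v_+/(v_++v_-)$, which lies in $[\delta/3,2\delta/3]$. So $\omega\ge c\delta|\ut-u_\pm|$ for $\pm\xi\ge0$, and integration gives \eqref{tail}.
\end{proof}

\subsection{Poincar\'e-type inequality}
The next lemma is the inequality of \cite[Lemma 2.9]{KV21}, written along the profile and with room to spare in the constant.

\begin{lem}\label{lem:poin}
Let $\delta$ be small. For any $I=(\xi_0,\infty)$ and $f\in H^1(I)$, with $\bar f=\int_I\omega f\big/\int_I\omega$,
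\[
\frac k3\int_I\omega\,(f-\bar f)^2\,d\xi\le\frac15\int_I|f'|^2\,d\xi .
\]
\end{lem}

\begin{proof}
Write $f=F(\ut)$, where $F$ is defined on $J=(u_+,u_*)$ and $u_*=\ut(\xi_0)<u_-$. By the Cauchy-Schwarz inequality and Fubini's theorem, with $r,s\in J$,
\begin{align*}
\int_I\omega(f-\bar f)^2d\xi&=\frac1{|J|}\iint_{r<s}(F(s)-F(r))^2\,dr\,ds
\le\frac1{|J|}\iint_{r<s}(s-r)\int_r^s|F'(y)|^2dy\,dr\,ds\\
&=\frac12\int_J(u_*-y)(y-u_+)|F'(y)|^2dy=\int_I\frac{(u_*-\ut)(\ut-u_+)}{2\omega}\,|f'|^2d\xi .
\end{align*}
By \eqref{logistic}, the last fraction is at most $1/(2k-C\delta)\le3/(5k)$.
\end{proof}

\section{A priori estimates and proof of Theorem \ref{thm:main}}

\subsection{Local existence of solutions}
The following statement is classical and does not involve the shock. For completeness it is proved in Appendix \ref{app}.

\begin{prop}\label{prop:loc}
Let $u_+<u_-<0$. For every $M\ge1$ there is $T_0>0$ such that \eqref{NS}-\eqref{BC} has a solution on $[0,T_0]$ whenever
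\[
\|(v_0-v_+,u_0-u_+)\|_{H^1}\le M,\qquad v_0\ge1/M,\qquad u_0(0)=u_- .
\]
Solutions are unique.
\end{prop}

\subsection{Construction of weight and shift}
From now on $\rt,\vt,\ut,\omega$ are evaluated at $x-\sigma t-X(t)-\beta$. The perturbation and its two characteristic components are
\[
W=(\vp,\psi)=(v-\vt,\,u-\ut),\qquad w=\psi-m\vp,\qquad z=\psi+m\vp .
\]
The weight is
\begin{equation}\label{def:a}
a=1+4k(\vt-v_-),\qquad\text{so that}\qquad a=1+O(\delta),\quad a_x=\frac{4k}{m}\,\omega .
\end{equation}
The shift is driven by the mean of $w$ across the shock layer:
\begin{equation}\label{def:X}
\rho_+\dot X=k\bar w,\qquad \bar w:=\frac{\intRp\omega w\,dx}{\intRp\omega\,dx},\qquad X(0)=0.
\end{equation}
For a given solution on $[0,T]$, the mean $\bar w$ is a bounded continuous function of $(t,X)$. It is locally Lipschitz in $X$, uniformly in $t$, because $\omega,\omega'\in L^1(\mathbb R)$. Hence \eqref{def:X} has a unique solution $X\in C^1([0,T])$, and
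\begin{equation}\label{Xdot}
|\dot X|\le C\|W\|_{L^\infty},\qquad \dot X^2\intRp\omega\,dx\le C\intRp\omega w^2\,dx .
\end{equation}

\subsection{A priori estimates}
The boundary enters only through the mismatch
\[
b(t):=\psi(t,0)=u_--\ut|_{x=0}\in(0,\delta).
\]
The quantity to be controlled is
\[
N(t):=\|W(t)\|_{H^1}^2+\int_0^t\big(\|W_x\|^2+\|W_t\|^2+\|\psi_{xx}\|^2+\delta\dot X^2\big)\,ds .
\]

\begin{prop}\label{prop:est}
There are $\e\in(0,1)$ and $C_0\ge1$, depending only on $\gamma,\rho_+,u_+$, with the following property. Let $u_-<0$, $0<\delta\le\e$ and $\beta>0$. If a solution on $[0,T]$ satisfies $\|W(t)\|_{L^\infty}\le\e$ for all $t\le T$, then $v\ge v_+/2$ and
\begin{equation}\label{apriori}
N(t)\le C_0\Big(N(0)+\int_0^tb(s)\,ds\Big),\qquad 0\le t\le T .
\end{equation}
\end{prop}

We prove this in Sections \ref{sec:ent} and \ref{sec:high}.

\subsection{Proof of Theorem \ref{thm:main}}

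\noindent$\bullet$ (Choice of constants)
By \eqref{data}, \eqref{logistic} and \eqref{tail}, the $H^1$ norm of $(\rho-\rt,u-\ut)$ at $t=0$ is at most $C(\e_0+\sqrt\delta)$. For small $\e_0,\delta_0$ it follows that $\rho_+/2\le\rho_0\le2\rho_+$, and then that $N(0)\le C(\e_0^2+\delta)$. We fix $\e_0$ and $\delta_0\le\e$ so small that
\[
C_0(N(0)+\delta)\le\e^2/2 .
\]
Next, with $c$ as in \eqref{tail}, we choose $\beta_0$ so that
\[
\beta_0\ge\frac1{\sigma\delta},\qquad \frac{2}{c\sigma}\,e^{-c\delta\beta_0/2}\le\delta .
\]
Since $\sigma>0$ is determined by $\delta$, so is $\beta_0$.

\smallskip
\noindent$\bullet$ (Global existence)
Let $[0,T_*)$ be the maximal interval of existence, and suppose that $N\le\e^2$ on $[0,T]$ for some $T<T_*$. Then $\delta\int_0^T\dot X^2\,ds\le1$, so for $t\le T$,
\begin{equation}\label{drift}
|X(t)|\le\sqrt{t/\delta}\le\frac{\sigma t}2+\frac1{2\sigma\delta}\le\frac{\sigma t+\beta}{2}.
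\end{equation}
By \eqref{tail}, $b(t)\le\delta e^{-c\delta(\sigma t+\beta)/2}$, and therefore $\int_0^Tb\,ds\le\delta$. Proposition \ref{prop:est} applies by \eqref{sob}, and improves the bound to $N\le\e^2/2$ on $[0,T]$.

Since $N$ is continuous and $N(0)\le\e^2/2$, we get $N\le\e^2/2$ on all of $[0,T_*)$. In particular $v\ge v_+/2$, and $\|(v-v_+,u-u_+)\|_{H^1}$ is bounded on bounded time intervals. Proposition \ref{prop:loc} now gives $T_*=\infty$. The stated regularity follows from the bound on $N$ and the definition of a solution, and $X$ is Lipschitz by \eqref{Xdot}.

\smallskip
\noindent$\bullet$ (Long-time behavior)
From \eqref{sob} and $N\le1$ we obtain
\[
\int_0^\infty\|W\|_{L^\infty}^4\,dt\le4,\qquad \|W(t)-W(s)\|_{L^\infty}^2\le4\|W(t)-W(s)\|\le4|t-s|^{1/2}.
\]
Thus $t\mapsto\|W(t)\|_{L^\infty}$ is uniformly continuous and lies in $L^4(0,\infty)$, so it tends to zero. Together with $\rho-\rt=-\rho\rt\vp$ and \eqref{Xdot}, this proves \eqref{asym}. \qed

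\section{Relative entropy estimates}\label{sec:ent}

In this section and the next, the hypotheses of Proposition \ref{prop:est} are in force and $\e$ is small. In particular $v=v_++O(\e)\ge v_+/2$. We write $F(v|\vt)=F(v)-F(\vt)-F'(\vt)\vp$, and we denote the perturbations of the pressure and of the effective velocity by
\[
\pi=P(v)-P(\vt),\qquad \theta=\psi-\vp_x .
\]
Our relative entropy and its flux are
\begin{equation}\label{eta}
\eta=\frac{\psi^2+\theta^2}{4}+Q(v|\vt),\qquad q=\pi\psi-\frac12\psi\psi_x .
\end{equation}
Note that $\eta$ is comparable to $\vp^2+\psi^2+\vp_x^2$. The dissipation will be measured by
\[
G=|W_x|^2+\omega\,(|W|^2+\dot X^2),\qquad \cG=\intRp G\,dx .
\]

\begin{lem}\label{lem:ent}
We have
\[
\frac d{dt}\intRp a\rho\eta\,dx+c\,\cG\le Cb\,\big(1+|\psi_x(t,0)|\big).
\]
\end{lem}

Differential inequalities in time are always meant in integrated form.

\subsection{The entropy identity}

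\begin{lem}\label{lem:id}
Let $\zeta=z-\dot X$. Then
\begin{equation}\label{pert}
\begin{aligned}
D\vp&=v\psi_x-\zeta\omega/m,\\
D\psi&=v(\psi_x-\pi)_x+\zeta\omega,\\
D\theta&=-v\pi_x+\zeta(\omega+\omega_x/m).
\end{aligned}
\end{equation}
Moreover,
\begin{equation}\label{id}
\rho D(a\eta)+(aq)_x=R:=R_1+R_2+R_3+R_4,
\end{equation}
where
\begin{align*}
R_1&=-\frac a2\,(\psi_x^2-\vp_x\pi_x),&
R_2&=a\,\omega P(v|\vt),\\
R_3&=a\rho\zeta\Big[\omega\Big(\frac{\psi+\theta}2+\frac{P'(\vt)}m\vp\Big)+\frac{\omega_x\theta}{2m}\Big],&
R_4&=\frac{4k}m\,\omega\,(q-m\eta+\rho\zeta\eta).
\end{align*}
\end{lem}

\begin{proof}
By \eqref{prof}, $u-\sigma=z-mv$. So every function $\tilde f$ of $x-\sigma t-X-\beta$ satisfies
\begin{equation}\label{Dtilde}
D\tilde f=-mv\tilde f_x+\zeta\tilde f_x .
\end{equation}
Also by \eqref{prof},
\[
-m\vt_x=\ut_x,\qquad -m\ut_x=(\ut_x-P(\vt))_x,\qquad -m(\ut-\vt_x)_x=-P(\vt)_x .
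\]
Take $\tilde f=\vt$, $\ut$, $\ut-\vt_x$ in \eqref{Dtilde} and subtract from \eqref{NSv} and \eqref{eff}. This gives \eqref{pert}.

Next, by \eqref{NSv} and \eqref{Dtilde},
\[
\rho DQ(v|\vt)=-\rho\pi Dv+\rho P'(\vt)\vp\,D\vt=-\pi\psi_x+\omega P(v|\vt)+\rho\zeta\omega\frac{P'(\vt)}m\vp .
\]
Add $\frac12\rho\psi D\psi+\frac12\rho\theta D\theta$, and use
\[
\tfrac12\psi(\psi_x-\pi)_x-\tfrac12\theta\pi_x-\pi\psi_x=-q_x-\tfrac12(\psi_x^2-\vp_x\pi_x).
\]
The result is $a(\rho D\eta+q_x)=R_1+R_2+R_3$. Finally, $\rho\eta Da+a_xq=R_4$ by \eqref{def:a} and \eqref{Dtilde}.
\end{proof}

\begin{remark}\label{rem:reg}
These computations are valid in our class of solutions. Since $u\in L^2(0,T;W^{1,\infty})$, the particle paths form a flow that is bi-Lipschitz in $x$ and preserves $\rho\,dx$. The equations \eqref{pert} hold in distributions, with right-hand sides in $L^2((0,T)\times\Rp)$. Hence $\vp,\psi,\theta$ are absolutely continuous along almost every path, $D$ is the derivative along the path, and the chain rule applies.
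\end{remark}

\subsection{Estimates for $R$}

\begin{lem}\label{lem:R}
We have $\intRp R\,dx\le-c\,\cG$.
\end{lem}

\begin{proof}
\noindent$\bullet$ (Freezing the coefficients)
Write $A\simeq B$ if $|A-B|\le C\e G$ pointwise. We have $a=1+O(\e)$, $\rho=\rho_++O(\e)$, $\zeta=O(\e)$ and $\omega_x=O(\e\omega)$. Taylor's formula and Lemma \ref{lem:VS} give
\begin{equation}\label{taylor}
\begin{aligned}
\pi&=(-m^2+O(\e))\vp,&\qquad \pi_x&=(-m^2+O(\e))\vp_x+O(\omega|\vp|),\\
P(v|\vt)&=(km^2+O(\e))\vp^2,& Q(v|\vt)&=(\tfrac12m^2+O(\e))\vp^2 .
\end{aligned}
\end{equation}
Since $\sqrt\omega\le C\e$, terms containing both $\omega$ and a derivative of $W$ are negligible:
\[
\omega|W_x|\,\big(|W|+|\dot X|+|W_x|\big)\simeq0 .
\]
So in $R_3$ and $R_4$ we may replace $\theta$ by $\psi$ and $q$ by $\pi\psi$. We find
\begin{align*}
R_1&\simeq-\tfrac12(\psi_x^2+m^2\vp_x^2)=-\tfrac14(w_x^2+z_x^2),\\
R_2&\simeq k\omega m^2\vp^2=\tfrac k4\,\omega(w-z)^2,\\
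R_3&\simeq\rho_+\zeta\omega(\psi-m\vp)=\rho_+\omega wz-\rho_+\dot X\omega w,\\
R_4&\simeq-4k\omega\big(m\vp\psi+\tfrac12\psi^2+\tfrac12m^2\vp^2\big)=-2k\omega z^2 .
\end{align*}

\noindent$\bullet$ (The quadratic form)
Since $0<\rho_+<k$ and $\frac12|wz|\le\frac1{20}w^2+\frac54z^2$,
\[
\frac k4(w-z)^2+\rho_+wz-2kz^2\le\frac k4w^2+\frac k2|wz|-\frac{7k}4z^2\le\frac{3k}{10}w^2-\frac k2z^2 .
\]
By \eqref{def:X}, $\rho_+\dot X\intRp\omega w\,dx=k\bar w^2\intRp\omega\,dx$. Lemma \ref{lem:poin} therefore gives
\[
\frac k3\intRp\omega w^2dx=\frac k3\intRp\omega\big((w-\bar w)^2+\bar w^2\big)dx\le\frac15\intRp w_x^2\,dx+\rho_+\dot X\intRp\omega w\,dx .
\]
Combining these estimates,
\[
\intRp R\,dx\le-\intRp\Big(\frac1{20}w_x^2+\frac14z_x^2+\frac k{30}\omega w^2+\frac k2\omega z^2\Big)dx+C\e\,\cG .
\]
The integral on the right is at least $c\,\cG$, by \eqref{Xdot}. The lemma follows for small $\e$.
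\end{proof}

\subsection{Proof of Lemma \ref{lem:ent}}
Because $u_-<0$, particles can leave $\Rp$ but cannot enter it, and those that leave carry $a\eta\ge0$. Integrating along particle paths and using \eqref{id}, we get
\[
\frac d{dt}\intRp a\rho\eta\,dx\le\intRp\rho D(a\eta)\,dx=\intRp R\,dx+(aq)(t,0).
\]
(For smooth solutions, the discarded term is $u_-(a\rho\eta)(t,0)\le0$.) Since $q(t,0)=b\,(\pi-\frac12\psi_x)(t,0)$, Lemma \ref{lem:R} completes the proof. \qed

\section{Higher order estimates}\label{sec:high}

Only $\|\psi_x\|$ remains to be bounded.

\begin{lem}\label{lem:high}
We have
\[
\frac d{dt}\|\psi_x\|^2+c\|\psi_{xx}\|^2\le C\cG+Cb\,|\psi_x(t,0)|,\qquad \|W_t\|^2\le C\big(\cG+\|\psi_{xx}\|^2\big).
\]
\end{lem}

\begin{proof}
By \eqref{pert} and \eqref{taylor},
\[
|\vp_t|^2+|\psi_t-v\psi_{xx}|^2\le CG .
\]
This gives the second estimate. With Young's inequality it also gives
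\[
\frac12\frac d{dt}\|\psi_x\|^2=-\intRp\psi_t\psi_{xx}\,dx-\dot b\,\psi_x(t,0)\le-c\|\psi_{xx}\|^2+C\cG+|\dot b|\,|\psi_x(t,0)| .
\]
The equality is the usual formula for functions in $H^1(0,T;L^2)\cap L^2(0,T;H^2\cap H^1_0)$, applied to $\psi-b(t)e^{-x}$. Finally, $|\dot b|=|\sigma+\dot X|\,\omega|_{x=0}\le Cb$ by \eqref{logistic}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:est}]
For a small constant $\lambda>0$, independent of $\e$, set
\[
\mathcal E=\intRp a\rho\eta\,dx+\lambda\|\psi_x\|^2 .
\]
This is comparable to $\|W\|_{H^1}^2$. Lemmas \ref{lem:ent} and \ref{lem:high}, together with $b\le\e$ and \eqref{sob}, give
\[
\frac{d\mathcal E}{dt}+c\big(\cG+\|\psi_{xx}\|^2\big)\le Cb\,\big(1+|\psi_x(t,0)|^2\big)\le Cb+C\e\|\psi_x\|_{H^1}^2 .
\]
For small $\e$ the last term is absorbed on the left. Since $\intRp\omega\,dx=\delta-b$, we also have $\delta\dot X^2\le\cG+Cb$. Integrating in time and using the bound on $\|W_t\|$, we obtain \eqref{apriori}.
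\end{proof}

\appendix

\section{Proof of Proposition \ref{prop:loc}}\label{app}

We use the standard iteration. Constants may now depend on $M$. For $T\le1\le L$, let $\mathcal B$ be the set of functions $U$ on $(0,T)\times\Rp$ with
\[
U(t,0)=u_-,\qquad \|U-u_+\|_{L^\infty_tH^1_x}+\|U_{xx}\|_{L^2_tL^2_x}\le L .
\]
It is nonempty for large $L$, and complete in the norm $\|f\|_*=\|f\|_{L^\infty_tL^2_x}+\|f_x\|_{L^2_tL^2_x}$. Given $U\in\mathcal B$, we solve
\[
v_t+Uv_x=vU_x,\qquad u_t-vu_{xx}=-\Big(\frac{U^2}2+\gamma Q(v)\Big)_x,
\]
with initial data $(v_0,u_0)$ and $u(t,0)=u_-$. A fixed point of $U\mapsto u$ solves \eqref{NSv}.

Since $u_-<0$, the backward characteristics of $U$ stay in $\Rp$, so they determine $v$ without boundary data. Along them, $\log v$ and $v_x$ have derivatives $U_x$ and $vU_{xx}$. Suppose that $L^2\sqrt T\le1$. Then $\int_0^T\|U_x\|_{H^1}dt\le1$. It follows that $v-v_+\in C_tH^1_x$ and $\|v-v_+\|_{H^1}+\|1/v\|_{L^\infty}\le C$, with $C$ independent of $L$.

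The equation for $u$ is thus uniformly parabolic, and its right-hand side has $L^2_tL^2_x$ norm at most $CL^2\sqrt T\le C$. Multiplying by $u_{xx}$, and then reading $u_t$ from the equation, bounds $u-u_+$ in $H^1_tL^2_x\cap L^2_tH^2_x\cap C_tH^1_x$ independently of $L$. The same linear estimate gives solvability, by the method of continuity from the heat equation. Fixing $L$ large, we get $u\in\mathcal B$.

For two inputs $U_1,U_2$, write $[f]=f_1-f_2$. Then
\begin{align*}
[v]_t+U_1[v]_x&=[v]U_{1x}+v_2[U]_x-[U]v_{2x},\\
[u]_t-v_1[u]_{xx}&=[v]u_{2xx}-\big[U^2/2+\gamma Q(v)\big]_x .
\end{align*}
The first equation gives $\|[v]\|_{L^\infty_tL^2_x}\le C\sqrt T\,\|[U]\|_*$. Multiply the second by $[u]$, which vanishes at $x=0$, and use \eqref{sob} and $\|v_{1x}\|\le C$. This yields
\[
\frac d{dt}\|[u]\|^2+c\|[u]_x\|^2\le C\|[u]\|^2+C\|[U]\|^2+C\big(1+\|u_{2xx}\|^2\big)\|[v]\|^2 .
\]
By Gronwall's lemma, $\|[u]\|_*\le C\sqrt T\,\|[U]\|_*$. For small $T$ the map is a contraction, which gives existence. The same estimate, applied to two solutions on successive short time intervals, gives uniqueness. \qed

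\end{document}
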